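\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\MIN}{\operatorname{Min}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[Frobenius Betti numbers in dimension one]{Frobenius Betti numbers in dimension one and Nakayama's lemma}
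\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a one-dimensional local ring of prime characteristic, and let $M$ be an $R$-module of finite length. De Stefani, Huneke, and N\'u\~nez-Betancourt characterized the vanishing of the Frobenius Betti number $\beta_i^F(M,R)$ in terms of syzygies, minimal primes, and the normalization of $R$. We give a short proof of their theorem. Each of its five conditions is shown to be equivalent to the vanishing of one alternating sum of Betti numbers, by counting lengths and applying Nakayama's lemma to a module of cycles.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Let $(R,\m,K)$ be an $F$-finite local ring of characteristic $p>0$ and dimension $d$. Write $q=p^e$ and $[K:K^p]=p^\alpha$. We use $\lambda$ for length, and ${}^eN$ for the restriction of scalars of an $R$-module $N$ along the map $r\mapsto r^q$. The \emph{Frobenius Betti numbers} of a module $M$ of finite length are
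\[
\beta_i^F(M,R)=\lim_{e\to\infty}\frac{\lambda(\Tor_i^R(M,{}^eR))}{q^{d+\alpha}}.
\]
These limits exist by work of Seibert \cite{Sei}, and $\beta_0^F(K,R)$ is the Hilbert--Kunz multiplicity of $R$.

For $i\gs1$, the vanishing of $\beta_i^F(M,R)$ is a strong condition. It forces $\pd_R(M)<\infty$ if $R$ is a complete intersection, as shown by Miller \cite{Mil00}, and it forces $R$ to be regular if $M=K$, as shown by Aberbach and Li \cite{AL}. In dimension one, De Stefani, Huneke, and N\'u\~nez-Betancourt determined exactly when it occurs \cite[Theorem 4.7]{DHN}. The purpose of this note is to give an elementary proof of their result.

\begin{theorem*}(see Theorem \ref{main})
Suppose that $(R,\m,K)$ is a local ring of dimension one and characteristic $p>0$, with normalization $V$. Let $(G_j,\varphi_j)_{j\gs0}$ be a minimal free resolution of an $R$-module $M$ of finite length. For each $i\gs0$, these conditions are equivalent:
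\begin{enumerate}[(i)]
\item $\IM(\varphi_{i+1})\subseteq H^0_\m(G_i)$.
\item $\Tor_i^R(M,{}^e(R/\p))=0$ for every $\p\in\MIN(R)$ and every $e\gs0$.
\item $\Tor_i^R(M,{}^e(R/\p))=0$ for every $\p\in\MIN(R)$ and every $e\gg0$.
\item $\beta_i^F(M,R)=0$.
\item $\Tor_i^R(M,V)=0$.
\end{enumerate}
\end{theorem*}

In \cite{DHN}, condition (v) is included only when $R$ is complete and $K$ is algebraically closed. We need neither assumption. The meaning of $V$ for non-reduced rings is discussed in Remark \ref{RemV}.

The main difficulty is to bound $\lambda(\Tor_i^R(M,{}^eR))$ from below when (i) fails. The original argument \cite[Lemmas 4.5 and 4.6]{DHN} passes to a complete ring with algebraically closed residue field, and then to a domain by Seibert's additivity theorem. It then estimates certain colon ideals by means of a minimal reduction, the conductor, and the Artin--Rees lemma. The other implications use the Buchsbaum--Eisenbud criterion and a decomposition of ${}^e(R/\p)$ into copies of the normalization of $R/\p$. Aberbach and Sarkar \cite[Section 3]{AS} extend the theorem to complexes and, in part, to higher dimensions; for the lower bound in dimension one they refer to the original proof. One can also approach (iv) through stably phantom homology \cite[Proposition 2.6]{AL}, which relies on a length criterion for tight closure and on test elements.

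Our proof uses none of these tools. It rests on the following observation. If $t$ is a nonzero divisor in the maximal ideal, and the boundaries of a free complex are divisible by $t^n$, then they are already divisible by $t^n$ inside the module of cycles $Z$. The homology therefore maps onto $Z/t^nZ$, which has length at least $n$ unless $Z=0$. Whether $Z=0$ depends only on the ranks of the free modules, and these are unchanged by Frobenius or by any other base change. So one lemma treats all five conditions.

Several ingredients have appeared before. The use of Frobenius to move the entries of a minimal resolution into a deep ideal goes back to Herzog \cite{Her} and to Koh and Lee \cite{KL}. In particular, it is known that over a one-dimensional Cohen--Macaulay ring the vanishing of a single $\Tor_i^R(M,{}^eR)$, with $i\gs 1$ and $e$ large, implies $\pd_R(M)<\infty$ (see \cite[Section 2.2]{Mil03}). Dividing a particular boundary by a power of a parameter to get a cycle is a step in \cite[Lemma 4.6]{DHN}, and the ring $R/H^0_\m(R)$ is used in \cite[Lemma 5.2]{DHN}. The detection of finite length syzygies by an alternating sum of Betti numbers appears in \cite[Section 5]{DHN} and explicitly in \cite[Section 2]{Asg}. The simplification here comes from applying Nakayama's lemma to the whole module of cycles, which makes the reductions and the colon estimates unnecessary.

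\section{Notation and terminology}

Local rings are commutative and Noetherian. From now on, $(R,\m,K)$ is a one-dimensional local ring of characteristic $p>0$. A \emph{parameter} of a one-dimensional local ring is an element that generates an ideal primary to the maximal ideal. For a finitely generated $R$-module $N$, the largest submodule of finite length is $H^0_\m(N)$. Every parameter of $R$ is a nonzero divisor on $R/H^0_\m(R)$, and also on $R/\p$ for each $\p$ in the set $\MIN(R)$ of minimal primes.

A \emph{free complex} is a complex $(F_j,\partial_j)$ of finitely generated free modules with $F_j=0$ for $j<0$. Its partial Euler characteristics are
\[
\chi_i(F_\bullet)=\rk F_i-\rk F_{i-1}+\cdots+(-1)^i\rk F_0 .
\]

Let $G_\bullet=(G_j,\varphi_j)$ be a minimal free resolution of an $R$-module $M$ of finite length, so that the matrices $\varphi_j$ have entries in $\m$. Let $R\to A$ be a homomorphism to a local ring such that $\m A$ is primary to the maximal ideal. Then $G_\bullet\otimes_RA$ is a free complex over $A$ with the same $\chi_i$ as $G_\bullet$. Its homology modules $\Tor^R_j(M,A)$ have finite length over $A$, since they are finitely generated and killed by a power of $\m A$.

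This applies to the map $R\to R/I$, $r\mapsto r^q+I$, for any proper ideal $I$. The resulting complex is $G^{[q]}_\bullet\otimes_RR/I$, where $G^{[q]}_\bullet=(G_j,\varphi_j^{[q]})$ is obtained by raising all matrix entries to the $q$-th power. Thus
\begin{equation}\label{EqTor}
\Tor_i^R(M,{}^e(R/I))\cong{}^eH_i(G^{[q]}_\bullet\otimes_RR/I).
\end{equation}
If $R$ is $F$-finite, then ${}^e(-)$ multiplies lengths by $q^\alpha$, and so
\begin{equation}\label{EqBeta}
\beta_i^F(M,R)=\lim_{e\to\infty}\frac{\lambda(H_i(G^{[q]}_\bullet))}{q}.
\end{equation}
As in \cite{AS}, we take \eqref{EqBeta} as the definition when $R$ is not $F$-finite. The proof below does not depend on the existence of this limit: it shows that the numerator is either bounded or grows at least linearly in $q$.

The \emph{normalization} of $R$ is $V=\prod_{\p\in\MIN(R)}V(\p)$, where $V(\p)$ is the integral closure of $R/\p$ in its fraction field. The integral closure of a one-dimensional Noetherian domain in its fraction field is a Dedekind domain \cite[Theorem 11.7 and its Corollary]{Mat}, and every maximal ideal of $V(\p)$ lies over $\m/\p\neq0$. Hence, for each maximal ideal $\n$ of $V$, the ring $V_\n$ is a discrete valuation ring in which $\m V_\n$ is a nonzero proper ideal. This fact is needed only for condition (v).

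\section{Vanishing of $\beta_i^F(M,R)$ and projective dimension}

We begin with a lemma that holds in any characteristic.

\begin{lemma}\label{key}
Let $A$ be a one-dimensional local ring with parameter $t$, and let $(F_j,\partial_j)$ be a free complex over $A$ whose homology modules have finite length. Fix $i\gs0$, and set $\chi=\chi_i(F_\bullet)$.
\begin{enumerate}[(a)]
\item $\IM(\partial_{i+1})$ has finite length if and only if $\chi=0$.
\item Suppose that $t$ is a nonzero divisor and that $\IM(\partial_{i+1})\subseteq t^nF_i$ for some $n\gs 0$. If $\chi=0$, then $H_i(F_\bullet)=0$. If $\chi\neq0$, then $\lambda(H_i(F_\bullet))\gs n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $Z=\Ker(\partial_i)$ and $B=\IM(\partial_{i+1})$. Inverting $t$ kills the homology of $F_\bullet$, so $B_t=Z_t$ and the sequence
\[
0\longrightarrow Z_t\longrightarrow (F_i)_t\longrightarrow\cdots\longrightarrow (F_0)_t\longrightarrow0
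\]
is exact. The ring $A_t$ is Artinian and nonzero, and counting lengths over it gives $\lambda(Z_t)=\chi\cdot\lambda(A_t)$. Hence $Z_t=0$ if and only if $\chi=0$. This proves (a), because $B$ has finite length exactly when $B_t=0$.

In (b), the module $Z$ embeds in $Z_t$, so $Z=0$ if and only if $\chi=0$. This settles the case $\chi=0$. Suppose that $\chi\ne0$. If $u\in F_i$ and $t^nu$ is a cycle, then $u$ is a cycle, because $t$ is a nonzero divisor on $F_{i-1}$. Therefore $B\subseteq Z\cap t^nF_i=t^nZ$. Each $t^jZ$ is isomorphic to $Z\ne0$, so Nakayama's lemma gives
\[
Z\supsetneq tZ\supsetneq\cdots\supsetneq t^nZ\supseteq B .
\]
Thus $\lambda(Z/B)\gs n$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(R,\m,K)$ is a local ring of dimension one and characteristic $p>0$, with normalization $V$. Let $G_\bullet=(G_j,\varphi_j)_{j\gs0}$ be a minimal free resolution of an $R$-module $M$ of finite length. For each $i\gs0$, every one of the following conditions is equivalent to $\chi_i(G_\bullet)=0$:
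\begin{enumerate}[(i)]
\item $\IM(\varphi_{i+1})\subseteq H^0_\m(G_i)$.
\item $\Tor_i^R(M,{}^e(R/\p))=0$ for every $\p\in\MIN(R)$ and every $e\gs0$.
\item $\Tor_i^R(M,{}^e(R/\p))=0$ for every $\p\in\MIN(R)$ and every $e\gg0$.
\item $\beta_i^F(M,R)=0$.
\item $\Tor_i^R(M,V)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\chi=\chi_i(G_\bullet)$. Condition (i) says that $\IM(\varphi_{i+1})$ has finite length, so it is equivalent to $\chi=0$ by Lemma \ref{key}(a).

Choose a parameter $x$ of $R$ and an integer $c\gs1$ with $\m^c\subseteq(x)$. The entries of $\varphi_{i+1}^{[q]}$ lie in $\m^q\subseteq(x^{\lfloor q/c\rfloor})$. Let $I$ be either a minimal prime of $R$ or the ideal $J=H^0_\m(R)$. Then $R/I$ is one-dimensional and $x$ is a nonzero divisor on it. By Lemma \ref{key}(b), for every $q=p^e$ we have
\begin{equation}\label{EqDich}
\lambda\big(H_i(G^{[q]}_\bullet\otimes_RR/I)\big)\
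\begin{cases}
=0&\text{if }\chi=0,\\
\gs\lfloor q/c\rfloor&\text{if }\chi\neq0.
\end{cases}
\end{equation}
Taking $I=\p$ and using \eqref{EqTor}, we see that (ii) and (iii) both hold if $\chi=0$, and both fail if $\chi\ne0$.

For (iv), take $I=J$ and consider the exact sequence
\[
H_i(G^{[q]}_\bullet\otimes_RJ)\to H_i(G^{[q]}_\bullet)\to H_i(G^{[q]}_\bullet\otimes_RR/J)\to H_{i-1}(G^{[q]}_\bullet\otimes_RJ).
\]
The outer terms are subquotients of $G_i\otimes_RJ$ and $G_{i-1}\otimes_RJ$, which have finite length and do not depend on $q$. So the lengths of the two middle terms differ by a bounded amount. By \eqref{EqBeta} and \eqref{EqDich}, we get $\beta_i^F(M,R)=0$ if $\chi=0$, and $\beta_i^F(M,R)\gs1/c$ if $\chi\ne0$.

For (v), let $\n$ be any maximal ideal of $V$. Apply Lemma \ref{key}(b) to $G_\bullet\otimes_RV_\n$, with $t$ a uniformizer of $V_\n$ and $n=1$. It shows that $\Tor_i^R(M,V)_\n=H_i(G_\bullet\otimes_RV_\n)$ is zero if and only if $\chi=0$. Hence (v) is equivalent to $\chi=0$ as well.
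\end{proof}

The applications to projective dimension in \cite[Corollaries 4.8 and 4.9]{DHN} now follow quickly.

\begin{corollary}
Let $R$ and $M$ be as in Theorem \ref{main}, and let $i\gs1$. Then $\pd_R(M)<\infty$ in each of the following cases:
\begin{enumerate}[(a)]
\item $R$ is Cohen--Macaulay and $\beta_i^F(M,R)=0$.
\item $\beta_i^F(M,R)=\beta_{i+1}^F(M,R)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), we have $\IM(\varphi_{i+1})\subseteq H^0_\m(G_i)=0$. In case (b), we have $\rk G_{i+1}=\chi_i(G_\bullet)+\chi_{i+1}(G_\bullet)=0$.
\end{proof}

\begin{remark}\label{RemV}
The statement of \cite[Theorem 4.7]{DHN} describes $V$ as the integral closure of $R$ in its ring of fractions, and the proof there identifies this ring with $\prod_\p V(\p)$. The latter is our definition. For completeness, we compare it with the integral closure $V'$ of $R$ in its total ring of fractions. The two agree when $R$ is reduced.

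If $R$ is Cohen--Macaulay, its total ring of fractions is $R_x$ for a parameter $x$. The nilradical $N$ of $R_x$ lies in $V'$, and $V'/N=V$ because integrality can be tested modulo nilpotents. Since $x$ acts bijectively on $N$ and nilpotently on $M$, all the modules $\Tor_j^R(M,N)$ vanish. So $\Tor_i^R(M,V')\cong\Tor_i^R(M,V)$, and either ring may be used in (v).

If $R$ has depth zero, then $V'=R$, and $\Tor_i^R(M,V')=0$ for all $i\gs1$. Condition (i) may still fail: for $R=K[[x,y]]/(x^2,xy)$ and $M=K$ we have $\chi_1(G_\bullet)=2-1\neq0$. In this case, therefore, (v) has to be read with $V=\prod_\p V(\p)$.
\end{remark}

\end{document}
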